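\documentclass{article}
\usepackage[top=1in,bottom=1.1in,left=1in,right=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Selections of Lipschitz Extensions with the Optimal\\ Modulus of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly how stable a choice of nonexpansive extensions can be when the source has curvature at least $\kappa$ and the target is a complete CAT$(\kappa)$ space. For every real $\kappa$ we construct a single extension operator with the following property: if two mappings are at uniform distance $\delta$ and their images have radius at most $R$, then the distance between their extensions is at most the second leg of a right triangle in the model plane with one leg $R$ and hypotenuse $R+\delta$. The bound is attained for all admissible $R$ and $\delta$, and each extension takes values in the closed convex hull of the original image. For $\kappa<0$ the mappings may be unbounded, and for $\kappa>0$ all radii below $\pi/(2\sqrt{\kappa})$ are allowed. We also obtain operators that preserve Lipschitz constants.
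\end{abstract}

\section{Introduction}

By the theorem of Kirszbraun \cite{Kir34} and Valentine \cite{Val45}, a Lipschitz mapping from a subset of one Hilbert space into another extends to the whole space with no increase of its Lipschitz constant. Lang and Schroeder \cite{LanSch97} showed that curvature bounds in the sense of Alexandrov are what matters here: nonexpansive mappings extend whenever the source $X$ has curvature at least $\kappa$ and the target $Y$ is a complete CAT$(\kappa)$ space. If $\kappa>0$ the size of the image has to be restricted, and Alexander, Kapovitch and Petrunin \cite{AleKapPet11} proved that it is enough for it to lie in a ball of radius $\pi/(2\sqrt\kappa)$.

Since a mapping usually has many extensions, one would like to choose among them in a stable way. In Hilbert spaces, Kopeck\'a \cite{Kop12} found a choice that is continuous for the supremum distance, and Kopeck\'a and Reich \cite{KopRei11} found one that also respects the closed convex hull of the image. Esp\'inola and Nicolae \cite{EspNic15} proved both results for bounded mappings in the setting of Lang and Schroeder with $\kappa\le0$, and pointed out that their method does not directly apply to $\kappa>0$. These operators come from selection theorems of Michael type, which give no modulus of continuity. On the quantitative side, Ciosmak \cite{Cio21} studied how close an extension of one mapping between Euclidean spaces can be kept to a given extension of another, and showed that a perturbation of size $\delta$ may cost a multiple of $\sqrt\delta$ (see also \cite{Cio24}). His estimates concern two mappings at a time and do not provide an operator.

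In this paper we find the best possible modulus for every $\kappa$. Rescale so that $\kappa\in\{-1,0,1\}$ and define $\omega_\kappa=\omega_\kappa(R,\delta)$ by
\begin{equation}\label{omega}
\cosh\omega_{-1}=\cosh\delta+\tanh R\,\sinh\delta,\qquad
\omega_0=\sqrt{\delta^2+2R\delta},\qquad
\cos\omega_1=\cos\delta-\tan R\,\sin\delta,
\end{equation}
where $2R+\delta<\pi$ in the last case. We construct an operator $\alpha$ which assigns to nonexpansive mappings $f:A\subseteq X\to Y$ nonexpansive extensions $\alpha(f):X\to\cco(f(A))$ and satisfies
\[d_\infty(\alpha(f),\alpha(g))\le\omega_\kappa\big(R,d_\infty(f,g)\big)\]
whenever $f(A)$ and $g(A)$ have radius at most $R$. For $\kappa=-1$ one may take $R=\infty$, so boundedness is not needed at all. For $\kappa=1$ the operator is defined and continuous on all mappings of radius less than $\pi/2$.

We obtain $\alpha(f)(x)$ from barycenters of $f$ with respect to weights on $A$, and we choose the weights for different pairs $(x,f)$ so that they satisfy a monotonicity relation. The step that adds one more pair is modelled on the extension theorems for monotone sets of Debrunner and Flor \cite{DebFlo64} and Minty \cite{Min70}. The approach was suggested by the explicit Hilbert space extensions in \cite{AzaLeGMud21,BauWan10}. Barycenters, and the passage to a cone when $\kappa>0$, already appear in the proof of the extension theorem in \cite{AleKapPet11}.

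Section \ref{sect-nonpos} treats $\kappa\le0$ and Section \ref{sect-pos} treats $\kappa>0$. In Section \ref{sect-sharp} we show that $\omega_\kappa$ cannot be lowered for any $R$ and $\delta$, and that continuous selections need not exist without our assumptions on the radius. Section \ref{sect-lip} deals with operators that preserve the Lipschitz constant of each mapping. There the modulus is exact for $\kappa<0$ and unrestricted radii, but for $\kappa=0$ we determine it only up to a factor $\sqrt5$.

\section{Preliminaries}

We refer to \cite{Bri99} for the basic theory of geodesic spaces. All metrics are denoted by $d$, closed balls by $B(z,r)$, and the $n$-dimensional model space of curvature $\kappa$ by $M^n_\kappa$. Throughout, $\kappa\in\{-1,0,1\}$.

A geodesic space is a {\it CAT$(\kappa)$ space} if distances between points of a geodesic triangle never exceed the corresponding distances in a comparison triangle in $M^2_\kappa$. It is a {\it CBB$(\kappa)$ space} if the opposite inequalities hold. For $\kappa=1$ we make the usual conventions. Only triangles of perimeter less than $2\pi$ are compared, and only points at distance less than $\pi$ need to be joined in a CAT$(1)$ space or in a convex subset of it. Triangles in a CBB$(1)$ space have perimeter at most $2\pi$, which excludes some one-dimensional spaces; in particular, its diameter is at most $\pi$.

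The lower curvature bound is used only through the following inequalities. They follow, for instance, by applying the $(1+n)$-point comparison \cite[Theorem 4.1]{AleKapPet11} in the completion of $X$.

\begin{theorem}[Lang, Schroeder \cite{LanSch97}; Sturm \cite{Stu99}]\label{thm-LSS}
Let $X$ be a CBB$(\kappa)$ space, $x,x_1,\dots,x_n\in X$, and $\lambda_1,\dots,\lambda_n\ge0$ with sum $1$. Then
\begin{align*}
\sum_{i,j}\lambda_i\lambda_j\cosh d(x_i,x_j)&\le\Big(\sum_i\lambda_i\cosh d(x,x_i)\Big)^2&&\text{if }\kappa=-1,\\
\sum_{i,j}\lambda_i\lambda_j\,d(x_i,x_j)^2&\le2\sum_i\lambda_i\,d(x,x_i)^2&&\text{if }\kappa=0,\\
\sum_{i,j}\lambda_i\lambda_j\cos d(x_i,x_j)&\ge\Big(\sum_i\lambda_i\cos d(x,x_i)\Big)^2&&\text{if }\kappa=1.
\end{align*}
\end{theorem}

By homogeneity, the first and third inequalities hold for all nonnegative weights.

We write $\cco(C)$ for the smallest closed convex set containing $C$. Balls in a CAT$(\kappa)$ space are convex, provided that the radius is less than $\pi/2$ when $\kappa=1$. Every CAT$(-1)$ space is CAT$(0)$. In a complete CAT$(0)$ space the metric projection onto a nonempty closed convex set is nonexpansive, and a family of closed balls with the finite intersection property has a common point (see the Helly theorem in \cite{AleKapPet11}).

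For mappings $f,g:A\to Y$ put
\[d_\infty(f,g)=\sup_{a\in A}d(f(a),g(a)),\qquad \rad f=\inf_{z\in Y}\sup_{a\in A}d(z,f(a)).\]
Both may be infinite, and $\rad g\le\rad f+d_\infty(f,g)$. The smallest Lipschitz constant of $f$ is $\Lip f$, and $f$ is {\it nonexpansive} if $\Lip f\le1$. We consider the following families:
\begin{itemize}
\item $\N_{-1}(A,Y)$, all nonexpansive mappings from $A$ to $Y$;
\item $\N_0(A,Y)$, the bounded ones;
\item $\N_1(A,Y)$, those with $\rad f<\pi/2$.
\end{itemize}
The function $\omega_\kappa$ in (\ref{omega}) is nondecreasing in $R$ and tends to $0$ with $\delta$. We set $\tanh\infty=1$, so that $\cosh\omega_{-1}(\infty,\delta)=e^\delta$.

A {\it mean} on a set $I$ is a positive linear functional $\varphi\mapsto\int\varphi\,d\lambda$ on $\ell^\infty(I)$ with $\int1\,d\lambda=1$. We will use finite convex combinations and limits along ultrafilters. The next facts are standard for probability measures (see \cite{Stu03}).

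\begin{lemma}\label{lemma-bar}
Let $Z$ be a complete CAT$(0)$ space, $\lambda$ a mean on $I$ and $(u_i)_{i\in I}$ a bounded family in $Z$. The function $\varphi(z)=\int d(z,u_i)^2d\lambda$ attains its minimum $\sigma^2$ at a unique point $b$, called the barycenter. Moreover:
\begin{itemize}
\item[(i)] $\varphi(z)\ge d(z,b)^2+\sigma^2$ for every $z\in Z$;
\item[(ii)] $b\in\cco\{u_i:i\in I\}$, and $b$ depends continuously on $\lambda$ if $I$ is finite;
\item[(iii)] if $b'$ and $\sigma'$ correspond to another bounded family $(u'_i)$, then $d(b,b')^2+(\sigma-\sigma')^2\le\int d(u_i,u_i')^2d\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Along a geodesic $(z_t)_{t\in[0,1]}$ we have $\varphi(z_t)\le(1-t)\varphi(z_0)+t\varphi(z_1)-t(1-t)d(z_0,z_1)^2$. Taking $t=1/2$ shows that minimizing sequences converge. Taking $z_0=b$ and $t\to0$ gives (i).

Projecting $b$ onto $C=\cco\{u_i:i\in I\}$ does not increase $\varphi$, so $b\in C$. If $I$ is finite and $\lambda_n\to\lambda$, the corresponding functions converge uniformly on $C$. Their minimizers $b_n$ then satisfy $\varphi(b_n)\to\sigma^2$, and $b_n\to b$ by (i).

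For (iii), integrate Reshetnyak's inequality (see \cite[Lemma 2.1]{LanPavSch00})
\[d(b,u_i')^2+d(b',u_i)^2\le d(b,b')^2+d(u_i,u_i')^2+2d(b,u_i)d(b',u_i').\]
By (i), the left side has integral at least $2d(b,b')^2+\sigma^2+\sigma'^2$. By the Cauchy--Schwarz inequality, the last term has integral at most $2\sigma\sigma'$.
\end{proof}

Let $\Delta_n$ be the simplex of all $\lambda\in[0,1]^n$ with $\sum_i\lambda_i=1$.

\begin{lemma}\label{lemma-KKM}
If $h_1,\dots,h_n:\Delta_n\to\mathbb R$ are continuous and $\sum_i\lambda_ih_i(\lambda)\ge0$ for every $\lambda\in\Delta_n$, then there exists $\lambda$ with $h_i(\lambda)\ge0$ for all $i$.
\end{lemma}

\begin{proof}
Each $\lambda$ belongs to the closed set $\{h_i\ge0\}$ for some $i$ with $\lambda_i>0$. By the Knaster--Kuratowski--Mazurkiewicz theorem these sets have a common point.
\end{proof}

\section{Optimal selections for nonpositive curvature bounds}\label{sect-nonpos}

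In this section $\kappa\in\{-1,0\}$ and $Y$ is a complete CAT$(\kappa)$ space. In the first three lemmas $A$ is any nonempty set and the mappings from $A$ to $Y$ are arbitrary.

Put $c(t)=t^2$ if $\kappa=0$ and $c(t)=\cosh t$ if $\kappa=-1$. Let $s\oplus t$ be the hypotenuse of a right triangle in $M^2_\kappa$ with legs $s$ and $t$. Thus $(s\oplus t)^2=s^2+t^2$, respectively $\cosh(s\oplus t)=\cosh s\cosh t$, and
\begin{equation}\label{hyp}
h\oplus R\le R+\delta\quad\Longleftrightarrow\quad h\le\omega_\kappa(R,\delta).
\end{equation}
A {\it weight} is a nonzero, nonnegative, finitely supported measure $\mu$ on $A$. If $\kappa=0$ we require its total mass $|\mu|$ to be $1$. The unit mass at $a$ is denoted by $e_a$. For $z\in Y$ and $f:A\to Y$ define $r(z,f,\mu)\ge0$ by
\[c\big(r(z,f,\mu)\big)=\frac1{|\mu|}\int c\big(d(z,f(a))\big)\,d\mu(a).\]

\begin{lemma}\label{lemma-r}
The function $r(\cdot,f,\mu)$ attains its minimum $\sigma\le\rad f$ at a unique point $b$. This point lies in $\cco(f(A))$ and is continuous in $\mu$ among weights supported in a fixed finite set. For all $z\in Y$ and $g:A\to Y$,
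\begin{equation}\label{eq-r}
d(z,b)\oplus\sigma\le r(z,f,\mu)\le r(z,g,\mu)+d_\infty(f,g).
\end{equation}
\end{lemma}

\begin{proof}
For $\delta\ge0$ the function $u\mapsto c(c^{-1}(u)+\delta)$ equals $(\sqrt u+\delta)^2$ or $u\cosh\delta+\sqrt{u^2-1}\sinh\delta$, so it is concave. The second inequality in (\ref{eq-r}) therefore follows from the triangle inequality and Jensen's inequality. Clearly $\inf_z r(z,f,\mu)\le\rad f$. For $\kappa=0$ the remaining assertions are contained in Lemma \ref{lemma-bar}.

Let $\kappa=-1$ and $\varphi=\cosh r(\cdot,f,\mu)$. For a unit speed geodesic $\gamma:[0,l]\to Y$, comparison with the hyperbolic plane gives
\[\varphi(\gamma(s))\sinh l\le\varphi(\gamma(0))\sinh(l-s)+\varphi(\gamma(l))\sinh s.\]
With $s=l/2$ we see that minimizing sequences converge to a point $b$. With $\gamma(0)=b$ and $s\to0$ we get $\varphi(z)\ge\varphi(b)\cosh d(z,b)$, which is the first inequality in (\ref{eq-r}). The rest follows as in Lemma \ref{lemma-bar}(ii).
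\end{proof}

\begin{definition}
A state over $f:A\to Y$ is a pair $p=(f,\mu_p)$, where $\mu_p$ is a weight. Let $b_p$ and $\sigma_p$ be given by Lemma \ref{lemma-r}, and define $\ell_p:A\to\mathbb R$ by
\[\ell_p(a)=d(b_p,f(a))^2-\sigma_p^2\quad\text{if }\kappa=0,\qquad
\ell_p(a)=\frac{\cosh d(b_p,f(a))}{|\mu_p|\cosh\sigma_p}\quad\text{if }\kappa=-1.\]
For two states $p$ and $q$, possibly over different mappings, put
\[[p,q]=\frac12\left(\int\ell_p\,d\mu_q+\int\ell_q\,d\mu_p\right).\]
\end{definition}

The normalization gives $[p,p]=\int\ell_p\,d\mu_p=c(0)$. For $p=(f,e_a)$ and $q=(g,e_{a'})$ we have $b_p=f(a)$ and
\begin{equation}\label{eq-dirac}
[p,q]=\tfrac12\,c\big(d(f(a),f(a'))\big)+\tfrac12\,c\big(d(g(a),g(a'))\big).
\end{equation}
The distance between $f$ and $g$ does not appear in (\ref{eq-dirac}). Nevertheless, the bracket controls both of the estimates that we need.

\begin{lemma}\label{lemma-states}
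Let $p$ and $q$ be states over $f$ and $g$, and let $h=d(b_p,b_q)$.
\begin{itemize}
\item[(i)] If $f=g$, then $c(h)\le[p,q]$.
\item[(ii)] If $[p,q]\le c(0)$, then $h\le\omega_\kappa(R,\delta)$, where $R=\max\{\rad f,\rad g\}$ and $\delta=d_\infty(f,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=r(b_p,f,\mu_q)$ and $r'=r(b_q,g,\mu_p)$. Then
\begin{equation}\label{eq-bracket}
2[p,q]=(r^2-\sigma_q^2)+(r'^2-\sigma_p^2)\quad\text{if }\kappa=0,\qquad
[p,q]^2\ge\frac{\cosh r}{\cosh\sigma_q}\cdot\frac{\cosh r'}{\cosh\sigma_p}\quad\text{if }\kappa=-1.
\end{equation}
The second relation is the inequality between the arithmetic and geometric means, in which the total masses cancel. If $f=g$, then $r\ge h\oplus\sigma_q$ and $r'\ge h\oplus\sigma_p$ by (\ref{eq-r}), and (i) follows.

If $[p,q]\le c(0)$, then (\ref{eq-bracket}) shows that $r\le\sigma_q$ or $r'\le\sigma_p$. By symmetry assume the former. By (\ref{eq-r}),
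\begin{equation}\label{eq-key}
h\oplus\sigma_q\le r(b_p,g,\mu_q)\le r+\delta.
\end{equation}
Hence $h\le\omega_\kappa(\sigma_q,\delta)\le\omega_\kappa(R,\delta)$ by (\ref{hyp}).
\end{proof}

The next lemma produces a new state over any prescribed mapping.

\begin{lemma}\label{lemma-add}
Let $p_1,\dots,p_n$ be states and $k_1,\dots,k_n\ge c(0)$. Put $k(\lambda)=\sum_i\lambda_ik_i$ and suppose that, for every $\lambda\in\Delta_n$,
\[Q(\lambda):=\sum_{i,j}\lambda_i\lambda_j[p_i,p_j]\le\begin{cases}2k(\lambda)&\text{if }\kappa=0,\\k(\lambda)^2&\text{if }\kappa=-1.\end{cases}\]
Then for every $f:A\to Y$ there is a state $p$ over $f$ such that $[p,p_i]\le k_i$ for all $i$.
\end{lemma}

\begin{proof}
For $\lambda\in\Delta_n$ let $m=1$ if $\kappa=0$ and $m=k(\lambda)$ if $\kappa=-1$. Consider the state $p(\lambda)=\big(f,\frac1m\sum_i\lambda_i\mu_{p_i}\big)$. We have
\[\sum_i\lambda_i\int\ell_{p(\lambda)}\,d\mu_{p_i}=m\,c(0)\qquad\text{and}\qquad\sum_i\lambda_i\int\ell_{p_i}\,d\mu_{p(\lambda)}=\frac{Q(\lambda)}m.\]
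In both cases it follows that $\sum_i\lambda_i[p(\lambda),p_i]\le k(\lambda)$. The functions $h_i(\lambda)=k_i-[p(\lambda),p_i]$ are continuous by Lemma \ref{lemma-r}, so Lemma \ref{lemma-KKM} applies.
\end{proof}

It is enough to deal with finitely many points and mappings.

\begin{lemma}\label{lemma-limit}
Let $A$ be a nonempty subset of a metric space $X$ and $\mathcal F$ a family of mappings from $A$ to $Y$. Let $L:\mathcal F\to[0,\infty)$ and $D:\mathcal F\times\mathcal F\to[0,\infty]$. Suppose that for every finite set $S=X_0\times\mathcal F_0\subseteq X\times\mathcal F$ with $X_0\cap A\ne\emptyset$ there is $y:S\to Y$ such that, whenever the terms are defined,
\begin{gather*}
y(x,f)\in\cco(f(A)),\qquad y(a,f)=f(a)\ \text{ for }a\in A,\\
d(y(x,f),y(x',f))\le L(f)\,d(x,x'),\qquad d(y(x,f),y(x,g))\le D(f,g).
\end{gather*}
Then there is $y:X\times\mathcal F\to Y$ with the same properties.
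\end{lemma}

\begin{proof}
Fix $a_0\in A$ and order the sets $S$ with $a_0\in X_0$ by inclusion. Take an ultrafilter on this directed set that contains all its tails. Choose a solution $y_S$ for each $S$ and set $y_S(x,f)=f(a_0)$ for $(x,f)\notin S$. The family $(y_S(x,f))_S$ lies in $B(f(a_0),L(f)d(x,a_0))$. Let $y(x,f)$ be its barycenter with respect to the limit along the ultrafilter. The first property follows from Lemma \ref{lemma-bar}(ii), and the other three from Lemma \ref{lemma-bar}(iii).
\end{proof}

\begin{theorem}\label{thm-nonpos}
Let $\kappa\in\{-1,0\}$, let $A$ be a nonempty subset of a CBB$(\kappa)$ space $X$, and let $Y$ be a complete CAT$(\kappa)$ space. There is a mapping $\alpha:\N_\kappa(A,Y)\to\N_\kappa(X,Y)$ such that, for all $f,g\in\N_\kappa(A,Y)$, $\alpha(f)$ extends $f$, $\alpha(f)(X)\subseteq\cco(f(A))$ and
\[d_\infty(\alpha(f),\alpha(g))\le\omega_\kappa\big(\max\{\rad f,\rad g\},d_\infty(f,g)\big).\]
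In particular, if $\kappa=-1$, then $\cosh d_\infty(\alpha(f),\alpha(g))\le e^{d_\infty(f,g)}$ for all nonexpansive $f$ and $g$.
\end{theorem}

\begin{proof}
Let $S\subseteq X\times\N_\kappa(A,Y)$ be as in Lemma \ref{lemma-limit}. We assign to each $(x,f)\in S$ a state $p(x,f)$ over $f$ so that
\begin{equation}\label{eq-compatible}
[p(x,f),p(x',g)]\le c(d(x,x')).
\end{equation}
For $a\in A$ take $p(a,f)=(f,e_a)$. These states satisfy (\ref{eq-compatible}) by (\ref{eq-dirac}). We add the remaining pairs one at a time. Suppose that states $p_1,\dots,p_n$ have been assigned to pairs with first coordinates $x_1,\dots,x_n$, and let $(x,f)$ be a new pair. By (\ref{eq-compatible}) and Theorem \ref{thm-LSS}, the numbers $k_i=c(d(x,x_i))$ satisfy the hypothesis of Lemma \ref{lemma-add}, which provides $p(x,f)$.

Put $y(x,f)=b_{p(x,f)}$. This point lies in $\cco(f(A))$ and equals $f(x)$ if $x\in A$. By Lemma \ref{lemma-states}(i), $y(\cdot,f)$ is nonexpansive. By Lemma \ref{lemma-states}(ii) and (\ref{eq-compatible}) with $x=x'$, the distance $d(y(x,f),y(x,g))$ obeys the required bound. Now apply Lemma \ref{lemma-limit} and let $\alpha(f)=y(\cdot,f)$.
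\end{proof}

\section{Optimal selections for positive curvature bounds}\label{sect-pos}

Let $Y$ be a complete CAT$(1)$ space and $A$ a nonempty subset of a CBB$(1)$ space $X$. The proof of Lemma \ref{lemma-limit} is not available here. We therefore replace weights by objects that are stable under limits, and pass to the limit each time a state is added.

Let $K$ be the Euclidean cone over $Y$. Its points are written $ty$ with $t\ge0$ and $y\in Y$, and
\[|ty|=t,\qquad\langle ty,t'y'\rangle=tt'\cos\min\{d(y,y'),\pi\},\qquad d_K(u,v)^2=|u|^2+|v|^2-2\langle u,v\rangle.\]
We identify $Y$ with the set $\{|u|=1\}$ and keep $d$ for the metric of $Y$. By Berestovskii's theorem, $K$ is a complete CAT$(0)$ space \cite[I.5.9 and II.3.14]{Bri99}. For $|u|,|v|\le1$ put $\tau(u)=\sqrt{1-|u|^2}$ and define $\theta(u,v)\in[0,\pi]$ by
\[\cos\theta(u,v)=\langle u,v\rangle+\tau(u)\tau(v).\]
This is the angle at the origin of $K\times\mathbb R$ between the rays through $(u,\tau(u))$ and $(v,\tau(v))$, so $\theta$ satisfies the triangle inequality.

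\begin{lemma}\label{lemma-cone}
Let $(u_i)$ and $(u'_i)$ be families in the unit ball of $K$, with barycenters $b$ and $b'$ for a mean $\lambda$. Then:
\begin{itemize}
\item[(i)] $\int\langle v,u_i\rangle\,d\lambda\le\langle v,b\rangle$ for every $v\in K$, with equality if $v=b$; in particular, $|b|\le\int|u_i|\,d\lambda$;
\item[(ii)] $\cos\theta(b,b')\ge\int\cos\theta(u_i,u_i')\,d\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $t\mapsto\int d_K(tb,u_i)^2d\lambda$ is minimal at $t=1$, so $\int\langle b,u_i\rangle\,d\lambda=|b|^2$. Hence $\sigma^2=\int|u_i|^2d\lambda-|b|^2$ in the notation of Lemma \ref{lemma-bar}. Expanding Lemma \ref{lemma-bar}(i) now gives (i), and expanding Lemma \ref{lemma-bar}(iii) gives $\int\langle u_i,u_i'\rangle\,d\lambda\le\langle b,b'\rangle+\sigma\sigma'$. Since $\tau(b)^2=\sigma^2+\int\tau(u_i)^2d\lambda$, and likewise for $b'$, the Cauchy--Schwarz inequality yields
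\[\sigma\sigma'+\int\tau(u_i)\tau(u_i')\,d\lambda\le\tau(b)\tau(b').\]
Adding the last two inequalities proves (ii).
\end{proof}

For $g\in\N_1(A,Y)$ let $D_g$ be the closed convex hull of $g(A)$ in $K$; the notation $\cco(g(A))$ still refers to $Y$. We claim that
\begin{equation}\label{eq-Dg}
0<\cos(\rad g)\le|u|\le1\quad\text{and}\quad u/|u|\in\cco(g(A))\qquad\text{for every }u\in D_g.
\end{equation}
Indeed, let $g(A)\subseteq B(z,R)$ with $R<\pi/2$. The points of a geodesic are barycenters of its endpoints, so the closed set $\{u:|u|\le1,\ \langle z,u\rangle\ge\cos R\}$ is convex by Lemma \ref{lemma-cone}(i). It therefore contains $D_g$, which gives the first assertion. The second holds because $\cco(g(A))$ has diameter less than $\pi$, so the cone over it is closed and convex \cite[I.5.10]{Bri99}.

\begin{definition}
A rule is a mapping $w:\N_1(A,Y)\to K$ such that $w(g)\in D_g$ and $\theta(w(f),w(g))\le d_\infty(f,g)$ for all $f$ and $g$. A state over $f\in\N_1(A,Y)$ is now a pair $p=(f,w)$, where $w$ is a rule. We put $b_p=w(f)/|w(f)|$ and, for another state $q=(g,v)$,
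\[[p,q]=\frac{\langle w(f),v(f)\rangle+\langle w(g),v(g)\rangle}{2\,|w(f)|\,|v(g)|}.\]
\end{definition}

Note that $[p,p]=1$. For $a\in A$ the evaluation $e_a(g)=g(a)$ is a rule. By Lemmas \ref{lemma-bar}(ii) and \ref{lemma-cone}(ii), the pointwise barycenter of a family of rules with respect to any mean is again a rule.

\begin{lemma}\label{lemma-states-pos}
Let $p=(f,w)$ and $q=(g,v)$ be states, $R=\max\{\rad f,\rad g\}$ and $\delta=d_\infty(f,g)$.
\begin{itemize}
\item[(i)] If $f=g$, then $d(b_p,b_q)<\pi$ and $\cos d(b_p,b_q)=[p,q]$.
\item[(ii)] If $[p,q]\ge1$ and $2R+\delta<\pi$, then $d(b_p,b_q)\le\omega_1(R,\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{eq-Dg}) and the definition. In (ii), one of the two terms in the numerator of $[p,q]$ is at least $|w(f)||v(g)|$, and by symmetry we may assume it is the first. By (\ref{eq-Dg}), $|v(g)|=\cos\sigma$ with $0\le\sigma\le R$. Then $\langle b_p,v(f)\rangle\ge\cos\sigma$. As $\tau(b_p)=0$, this means that $\theta(b_p,v(f))\le\sigma$, and therefore $\theta(b_p,v(g))\le\sigma+\delta<\pi$. Thus $\langle b_p,b_q\rangle\cos\sigma\ge\cos(\sigma+\delta)$ and
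\[\langle b_p,b_q\rangle\ge\cos\delta-\tan\sigma\sin\delta\ge\frac{\cos(R+\delta)}{\cos R}=\cos\omega_1(R,\delta)>-1.\qedhere\]
\end{proof}

\begin{lemma}\label{lemma-add-pos}
Let $(p_i)_{i\in I}$ be a nonempty family of states and $(x_i)_{i\in I}$ a family in $X$ such that $[p_i,p_j]\ge\cos d(x_i,x_j)$ for all $i,j$. For every $x\in X$ and $f\in\N_1(A,Y)$ there is a state $p$ over $f$ with $[p,p_i]\ge\cos d(x,x_i)$ for all $i$.
\end{lemma}

\begin{proof}
Write $p_i=(f_i,w_i)$, $n_i=|w_i(f_i)|$ and $k_i=n_i\cos d(x,x_i)$. For a rule $w$ put
\[T_i(w)=\tfrac12\big(\langle w(f),w_i(f)\rangle+\langle w(f_i),w_i(f_i)\rangle\big).\]
We look for a rule $w$ with $T_i(w)\ge|w(f)|k_i$ for all $i$. By Lemma \ref{lemma-cone}(i), each $T_i$ is concave in the sense that its value at a barycenter of rules is at least the mean of its values.

Let $J\subseteq I$ be finite and nonempty. For a probability vector $\lambda$ on $J$, let $w_\lambda$ be the barycenter of $(w_i)_{i\in J}$, and put $N=|w_\lambda(f)|$ and $M=\sum_i\lambda_ik_i$. By Lemma \ref{lemma-cone}(i), the hypothesis and Theorem \ref{thm-LSS},
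\[2\sum_i\lambda_iT_i(w_\lambda)\ge N^2+\sum_{i,j}\lambda_i\lambda_j\langle w_j(f_i),w_i(f_i)\rangle=N^2+\sum_{i,j}\lambda_i\lambda_jn_in_j[p_i,p_j]\ge N^2+M^2.\]
The right side is at least $0$ and at least $2NM$. So Lemma \ref{lemma-KKM} applies both to the functions $T_i(w_\lambda)$ and to the functions $T_i(w_\lambda)-|w_\lambda(f)|k_i$, which are continuous by Lemma \ref{lemma-bar}(ii). We obtain rules $u_J$ and $v_J$ with
\[T_i(u_J)\ge0\quad\text{and}\quad T_i(v_J)\ge|v_J(f)|k_i\qquad\text{for }i\in J.\]

Take an ultrafilter containing all tails of the directed set of such sets $J$. Let $u$ and $v$ be the corresponding barycenters of $(u_J)$ and $(v_J)$, and let $s$ be the limit of $|v_J(f)|$. By concavity and Lemma \ref{lemma-cone}(i),
\[T_i(u)\ge0,\qquad T_i(v)\ge sk_i\quad\text{for all }i\in I,\qquad|v(f)|\le s.\]
Since some $k_i$ may be negative, one more step is needed. For $t\in[0,1]$ let $w^t$ be the barycenter of $u$ and $v$ with coefficients $1-t$ and $t$. Then $T_i(w^t)\ge tsk_i$ for all $i$. The continuous function $t\mapsto|w^t(f)|-ts$ is positive at $0$ by (\ref{eq-Dg}) and nonpositive at $1$. At a zero $t$ of this function, $p=(f,w^t)$ is the required state.
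\end{proof}

\begin{theorem}\label{thm-pos}
Let $A$ be a nonempty subset of a CBB$(1)$ space $X$, and let $Y$ be a complete CAT$(1)$ space. There is a continuous mapping $\alpha:\N_1(A,Y)\to\N_1(X,Y)$ such that $\alpha(f)$ extends $f$ and $\alpha(f)(X)\subseteq\cco(f(A))$ for every $f$, and
\[d_\infty(\alpha(f),\alpha(g))\le\omega_1(R,\delta)\]
whenever $R=\max\{\rad f,\rad g\}$ and $\delta=d_\infty(f,g)$ satisfy $2R+\delta<\pi$.
\end{theorem}

\begin{proof}
For $a\in A$ put $p(a,f)=(f,e_a)$. Then
\[[p(a,f),p(a',g)]=\tfrac12\cos d(f(a),f(a'))+\tfrac12\cos d(g(a),g(a'))\ge\cos d(a,a').\]
By Lemma \ref{lemma-add-pos} and Zorn's lemma, this assignment extends to states $p(x,f)$ over $f$, defined on all of $X\times\N_1(A,Y)$, with $[p(x,f),p(x',g)]\ge\cos d(x,x')$. Let $\alpha(f)(x)=b_{p(x,f)}$. Then $\alpha(f)$ extends $f$, takes values in $\cco(f(A))$ by (\ref{eq-Dg}), and is nonexpansive by Lemma \ref{lemma-states-pos}(i). The estimate follows from Lemma \ref{lemma-states-pos}(ii). It implies continuity because $\rad g\le\rad f+\delta$.
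\end{proof}

\section{Sharpness of the modulus and of the assumptions}\label{sect-sharp}

The following configuration is a two-sided version of a triangle used by Ciosmak \cite[Section 2]{Cio21}. It forces the values of both extensions at the same point.

\begin{theorem}\label{thm-sharp}
Let $\kappa\in\{-1,0,1\}$ and $R>0$, with $R<\pi/2$ if $\kappa=1$. There are a four-point set $A\subseteq M^2_\kappa$ and a point $o\in M^2_\kappa$ with the following property. For every $\delta>0$, with $2R+\delta<\pi$ if $\kappa=1$, there are nonexpansive $f,g:A\to M^3_\kappa$ such that $\rad f=\rad g=R$, $d_\infty(f,g)=\delta$ and
\[d(f'(o),g'(o))=\omega_\kappa(R,\delta)\]
for all nonexpansive extensions $f'$ of $f$ and $g'$ of $g$.
\end{theorem}

\begin{proof}
Let $A$ consist of the endpoints of two perpendicular segments $[a_-,a_+]$ and $[a'_-,a'_+]$ of length $2R$ with common midpoint $o$. In $M^3_\kappa$ take a segment $[y,y']$ of length $\omega_\kappa(R,\delta)$ and two totally geodesic copies $P$, $P'$ of $M^2_\kappa$ that contain it and meet orthogonally. Let $[u_-,u_+]\subseteq P$ and $[u'_-,u'_+]\subseteq P'$ be the segments of length $2R$ perpendicular to $[y,y']$ with midpoints $y$ and $y'$, respectively. By (\ref{omega}) and the Pythagorean theorem of $M^2_\kappa$,
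\[d(y,u'_\pm)=d(y',u_\pm)=R+\delta.\]
Let $f(a_\pm)=u_\pm$, and let $f(a'_\pm)$ be the point of $[y,u'_\pm]$ at distance $R$ from $y$. Symmetrically, let $g(a'_\pm)=u'_\pm$, and let $g(a_\pm)$ be the point of $[y',u_\pm]$ at distance $R$ from $y'$. Then $d_\infty(f,g)=\delta$.

All values of $f$ are at distance $R$ from $y$, and $d(u_-,u_+)=2R$. So $\rad f=R$, and $f$ does not increase the distance between opposite points of $A$. It preserves the other four distances, since $[y,u_\pm]$ is orthogonal to $P'$ and $f(a'_\pm)\in P'$. Thus $f$ is nonexpansive, and every nonexpansive extension sends $o$ to the unique midpoint $y$ of $u_-$ and $u_+$. The same argument applies to $g$ and $y'$.
\end{proof}

In particular, the H\"older exponent $1/2$ cannot be improved. Letting $R\to\infty$ shows that the bound $e^{d_\infty(f,g)}$ in Theorem \ref{thm-nonpos} is sharp too. The restrictions in the definitions of $\N_0$ and $\N_1$ are needed even for continuity.

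\begin{remark}
For $\kappa=0$ there may be no continuous selection on the family of all nonexpansive mappings (compare \cite[Section 2]{Cio21}). Apply the construction above with $R=n$ and $\delta_n=\sqrt{n^2+1}-n$, always using the same unit segment $[y,y']$. This gives $A_n$, $o_n$, $f_n$ and $g_n$. Translate the domains in $\mathbb R^2$ so that points of $A_m$ and $A_n$ are at least $m+n+1$ apart for $m\ne n$. On $A=\bigcup_nA_n$ let $f$ agree with $f_n$ on each $A_n$, and obtain $f^{(n)}$ from $f$ by replacing $f_n$ with $g_n$. These mappings are nonexpansive and $d_\infty(f,f^{(n)})=\delta_n\to0$. Yet any nonexpansive extensions of $f$ and $f^{(n)}$ are at distance $1$ at $o_n$.
\end{remark}

\begin{remark}
For $\kappa=1$ the radius $\pi/2$ cannot be included, although extensions still exist for mappings into a closed ball of this radius \cite{AleKapPet11}. Let $X=Y=\mathbb S^2$, let $A$ be the equator and $z$ a pole. For $|t|<\pi/2$ the mapping $f_t(a)=a\cos t+z\sin t$ is nonexpansive and has radius $\pi/2-|t|$. A nonexpansive extension $f_t'$ satisfies $\langle f_t'(z),f_t(a)\rangle\ge0$ for all $a\in A$. This forces $d(f_t'(z),z)\le t$ if $t>0$, and $d(f_t'(z),-z)\le|t|$ if $t<0$. Hence no selection is continuous at $f_0$.
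\end{remark}

\section{Selections that preserve the Lipschitz constant}\label{sect-lip}

For $\kappa=0$, Esp\'inola and Nicolae \cite{EspNic15} also obtained a continuous operator on the family $\mathcal L(A,Y)$ of bounded Lipschitz mappings that preserves Lipschitz constants and closed convex hulls. We give a quantitative version by treating the mappings in increasing order of their Lipschitz constants.

\begin{theorem}\label{thm-lip}
Let $A$ be a nonempty subset of a CBB$(0)$ space $X$, and let $Y$ be a complete CAT$(0)$ space. There is a mapping $\beta:\mathcal L(A,Y)\to\mathcal L(X,Y)$ such that, for all $f$ and $g$, $\beta(f)$ extends $f$, $\Lip\beta(f)=\Lip f$, $\beta(f)(X)\subseteq\cco(f(A))$ and
\[d_\infty(\beta(f),\beta(g))^2\le6R\delta+5\delta^2,\]
where $R=\max\{\rad f,\rad g\}$ and $\delta=d_\infty(f,g)$.
\end{theorem}

\begin{proof}
We use the states of Section \ref{sect-nonpos} and the pseudometric
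\[\rho(f,g)=\tfrac12\sup_{a,a'\in A}\big|d(f(a),f(a'))^2-d(g(a),g(a'))^2\big|\le4R\delta.\]
Let $X_0$ be a finite set meeting $A$, and let $f_1,\dots,f_m$ have Lipschitz constants $L_1\le\dots\le L_m$. By induction on $j$ we choose states $p(x,j)$ over $f_j$, for $x\in X_0$, such that
\begin{equation}\label{eq-lip}
[p(x,i),p(x',j)]\le L_j^2\,d(x,x')^2+\rho(f_i,f_j)\qquad\text{for }i\le j.
\end{equation}
At stage $j$, first put $p(a,j)=(f_j,e_a)$ for $a\in X_0\cap A$. These states satisfy (\ref{eq-lip}) among themselves by (\ref{eq-dirac}). They also satisfy it with every $q=p(x,i)$, $i<j$, because
\[[q,p(a,j)]=\frac12\Big(\ell_q(a)+\int d(f_j(a),f_j(\cdot))^2d\mu_q\Big)\le[q,p(a,i)]+\rho(f_i,f_j)\le L_i^2\,d(x,a)^2+\rho(f_i,f_j).\]
Then add the points $x'\in X_0\setminus A$ one at a time, using Lemma \ref{lemma-add} with the right sides of (\ref{eq-lip}) as the prescribed bounds. Its hypothesis follows from Theorem \ref{thm-LSS}, since any two states already chosen satisfy
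\[[p(x,i),p(\bar x,l)]\le L_j^2\,d(x,\bar x)^2+\rho(f_i,f_j)+\rho(f_l,f_j).\]

Put $y(x,f_j)=b_{p(x,j)}$. By Lemma \ref{lemma-states}(i), $y(\cdot,f_j)$ is $L_j$-Lipschitz. Let $p$ and $q$ be the states chosen at one point $x$ over two of the mappings, $f$ and $g$, and let $h=d(b_p,b_q)$. Then $[p,q]\le4R\delta$. By (\ref{eq-bracket}) and symmetry we may assume that $r^2\le\sigma_q^2+4R\delta$. Inequality (\ref{eq-key}), which holds for any two states, gives
\[h^2\le4R\delta+2\delta\sqrt{R^2+4R\delta}+\delta^2\le6R\delta+5\delta^2.\]
Lemma \ref{lemma-limit} completes the proof.
\end{proof}

\begin{remark}
By Theorem \ref{thm-sharp}, the bound on $d_\infty(\beta(f),\beta(g))$ is optimal up to a factor of at most $\sqrt5$. We do not know whether it can be lowered to $\omega_0(R,\delta)$.
\end{remark}

For $\kappa=-1$, Lipschitz constants below $1$ cannot be preserved in general \cite[Section 2]{EspNic15}. All the others can be preserved at once, with the optimal modulus $\omega_{-1}(\infty,\cdot)$.

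\begin{theorem}\label{thm-lip-neg}
Let $A$ be a nonempty subset of a CBB$(-1)$ space $X$, and let $Y$ be a complete CAT$(-1)$ space. One can assign to every Lipschitz mapping $f:A\to Y$, bounded or not, an extension $\beta(f):X\to\cco(f(A))$ so that $\Lip\beta(f)\le\max\{1,\Lip f\}$ and
\[\cosh d_\infty(\beta(f),\beta(g))\le e^{d_\infty(f,g)}\qquad\text{for all }f,g.\]
\end{theorem}

\begin{proof}
Let $X_0$ be a finite set meeting $A$. Take $f_1,\dots,f_m$, ordered so that $L_j=\max\{1,\Lip f_j\}$ is nondecreasing, and put $C_j=\cco(f_j(A))$.

We first turn each $C_j$ into the fixed point set of a reflection. Let $W$ be the free product of $m$ groups of order two, with generators $s_1,\dots,s_m$. Take a copy $wY$ of $Y$ for each $w\in W$, and glue $wY$ to $ws_jY$ along $C_j$ for every $j$. The copies are arranged along a tree, so by Reshetnyak's gluing theorem \cite[II.11.1]{Bri99} the completion $Z\supseteq Y$ of the resulting space is CAT$(-1)$. The group $W$ acts on $Z$ by isometries. The element $s_j$ fixes $C_j$ pointwise and exchanges the two halves of $Z$ glued along it, so $d(z,s_jz)=2\operatorname{dist}(z,C_j)$. Its fixed point set is therefore $C_j$.

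By induction on $j$ we choose points $y(x,j)\in C_j$, for $x\in X_0$, such that
\begin{equation}\label{eq-neg}
\cosh d\big(wy(x,i),y(x',j)\big)\le e^{d_\infty(wf_i,f_j)}\cosh\big(L_jd(x,x')\big)\qquad\text{for }i\le j,\ w\in W.
\end{equation}
Conditions with an infinite right side are ignored. At stage $j$, first put $y(a,j)=f_j(a)$ for $a\in X_0\cap A$. This respects (\ref{eq-neg}), because $d(wy(x,i),f_j(a))\le L_id(x,a)+d_\infty(wf_i,f_j)$ and $\cosh(s+t)\le e^t\cosh s$.

Now add the points $x'\in X_0\setminus A$ one at a time. The conditions (\ref{eq-neg}) involving points already chosen confine $y(x',j)$ to an intersection $E$ of closed balls in $Z$. Consider finitely many of these balls, with centers $z_l=w_ly(x_l,i_l)$, and put $\delta_l=d_\infty(w_lf_{i_l},f_j)$. By (\ref{eq-neg}) and the triangle inequality for $d_\infty$,
\[\cosh d(z_l,z_n)\le e^{\delta_l}e^{\delta_n}\cosh\big(L_jd(x_l,x_n)\big).\]
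As $L_j\ge1$, the space $(X,L_jd)$ is CBB$(-1)$. Use Theorem \ref{thm-LSS} in this space with the weights $\lambda_le^{\delta_l}$. It shows that Lemma \ref{lemma-add} applies, with $Z$ in place of both $A$ and $Y$, to the states $(\mathrm{id}_Z,e_{z_l})$ and the numbers $k_l=e^{\delta_l}\cosh(L_jd(x_l,x'))$. We get a state $p$ over $\mathrm{id}_Z$, and $b_p$ lies in all the chosen balls by Lemma \ref{lemma-states}(i). Hence $E\ne\emptyset$.

Since $s_jf_j=f_j$, the convex set $E$ is invariant under $s_j$. Take $z\in E$ and let $y(x',j)$ be the midpoint of $z$ and $s_jz$. This point lies in $E\cap C_j$. It remains to check (\ref{eq-neg}) for $(x,i)=(x',j)$. The continuous convex function $z\mapsto d(wz,z)$ is at most $d_\infty(wf_j,f_j)$ on $f_j(A)$, hence on $C_j$. This suffices because $\cosh t\le e^t$.

Finally, (\ref{eq-neg}) with $w=1$ gives the hypotheses of Lemma \ref{lemma-limit}, and the theorem follows.
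\end{proof}

\begin{thebibliography}{99}

\bibitem{AleKapPet11} S. Alexander, V. Kapovitch, A. Petrunin, Alexandrov meets Kirszbraun, in: Proceedings of the G\"okova Geometry-Topology Conference 2010, Int. Press, 2011, 88--109; arXiv:1012.5636.

\bibitem{AzaLeGMud21} D. Azagra, E. Le Gruyer, C. Mudarra, Kirszbraun's theorem via an explicit formula, Canad. Math. Bull. 64 (2021), 142--153.

\bibitem{BauWan10} H.H. Bauschke, X. Wang, Firmly nonexpansive and Kirszbraun--Valentine extensions: a constructive approach via monotone operator theory, Contemp. Math. 513 (2010), 55--64.

\bibitem{Bri99} M.R. Bridson, A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer, Berlin, 1999.

\bibitem{Cio21} K.J. Ciosmak, Continuity of extensions of Lipschitz maps, Israel J. Math. (2021); arXiv:1904.02993.

\bibitem{Cio24} K.J. Ciosmak, Continuity of extensions of Lipschitz maps and of monotone maps, J. London Math. Soc. (2024); arXiv:2402.14699.

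\bibitem{DebFlo64} H. Debrunner, P. Flor, Ein Erweiterungssatz f\"ur monotone Mengen, Arch. Math. 15 (1964), 445--447.

\bibitem{EspNic15} R. Esp\'inola, A. Nicolae, Continuous selections of Lipschitz extensions in metric spaces, Rev. Mat. Complut. 28 (2015); arXiv:1502.06842.

\bibitem{Kir34} M.D. Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, Fund. Math. 22 (1934), 77--108.

\bibitem{Kop12} E. Kopeck\'a, Bootstrapping Kirszbraun's extension theorem, Fund. Math. 217 (2012), 13--19.

\bibitem{KopRei11} E. Kopeck\'a, S. Reich, Continuous extension operators and convexity, Nonlinear Anal. 74 (2011), 6907--6910.

\bibitem{LanPavSch00} U. Lang, B. Pavlovi\'c, V. Schroeder, Extensions of Lipschitz maps into Hadamard spaces, Geom. Funct. Anal. 10 (2000), 1527--1553.

\bibitem{LanSch97} U. Lang, V. Schroeder, Kirszbraun's theorem and metric spaces of bounded curvature, Geom. Funct. Anal. 7 (1997), 535--560.

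\bibitem{Min70} G.J. Minty, On the extension of Lipschitz, Lipschitz--H\"older continuous, and monotone functions, Bull. Amer. Math. Soc. 76 (1970), 334--339.

\bibitem{Stu99} K.-T. Sturm, Metric spaces of lower bounded curvature, Exposition. Math. 17 (1999), 35--47.

\bibitem{Stu03} K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, Contemp. Math. 338 (2003), 357--390.

\bibitem{Val45} F.A. Valentine, A Lipschitz condition preserving extension for a vector function, Amer. J. Math. 67 (1945), 83--93.

\end{thebibliography}

\end{document}
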